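\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M_\beta}
\newcommand{\RF}{\mathcal R_\beta}
\newcommand{\RT}{\widetilde{\mathcal R}_\beta}
\newcommand{\pp}{\mathfrak p}

\title{Purely periodic $\beta$-expansions in a Pisot base: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berth\'e and Siegel described the numbers with a purely periodic expansion in an arbitrary Pisot base by means of a self-affine compact set of non-zero measure, which lies in a product of Euclidean and $p$-adic spaces. We derive their whole theorem, including its geometric part, from the product formula and from the cutting of an interval at the integers. The proof also gives an explicit lower bound for the measure, and it identifies the finitely many boundary points that must be excluded from the original statement.
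\end{abstract}

\maketitle

Fix a Pisot number $\beta$, and put $T(x)=\beta x-\lfloor\beta x\rfloor$. The points of $[0,1)$ with a finite orbit under $T$ are those of $\Q(\beta)$ \cite{Ber77,Sch80}. Berth\'e and Siegel \cite{BS04} determined which of them have a purely periodic $\beta$-expansion, without assuming that $\beta$ is a unit. This note gives a short and self-contained proof of their result.

Write $\K_\beta$ for the product of the completions of $\Q(\beta)$ in which $\beta$ has absolute value less than~$1$, and $\delta$ for the diagonal embedding. Let $E_\beta$ be the finite set $\{T^k(1):k\geq1\}\setminus\{0\}$ if the orbit of $1$ reaches $0$, and the empty set otherwise.

\begin{theorem}\label{th:main}
Let $\beta$ be a Pisot number. The generalized Rauzy fractal $\RT\subset\K_\beta\times\R$ (Definition~\ref{def:rauzy}) is a graph-directed self-affine compact set of non-zero Haar measure. The expansion of $x\in\Q(\beta)\cap[0,1)$ is purely periodic if and only if
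\[
(\delta(x),x)\in\RT\quad\text{and}\quad x\notin E_\beta .
\]
The space $\K_\beta$ has a $p$-adic factor exactly when $p$ divides the norm of $\beta$.
\end{theorem}

The condition $x\notin E_\beta$ is absent from the preprint \cite{BS04}, but it is already needed for the golden ratio (Remark~\ref{rem:gold}). Later accounts such as \cite{MS14,HS14} avoid it by using a half-open version of $\RT$. We prove the criterion in that form too.

\smallskip

The proof has two ingredients. The first is the partition obtained by repeatedly multiplying an interval by $\beta$ and cutting it into unit pieces and a remainder (Lemma~\ref{lem:cut}). Counting its pieces gives the non-zero measure, and adding their lengths gives the disjointness in the self-affine structure. The second is one inequality, read off from the product formula (Lemma~\ref{lem:prod}). It is the only arithmetic tool, both for the geometry and for the periodicity.

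The criterion goes back to \cite{HI97,IS01} for special units and to \cite{IR05} for all Pisot units. Its shortest proofs known to us are in \cite{ABBS08} and, for units, in \cite[Theorem~3.2]{KS12}. They sum a geometric series for one implication, and confine a backward orbit to a bounded part of a lattice for the other. We keep their backward orbit. Here the two implications come from a single identity, and the product formula replaces the lattice.

The larger saving is in the geometric part, for which there are two methods in the literature. The first, used in \cite{BS04} after \cite{SW02,Sie03}, packs small balls near the fractal. It calls on the $\beta$-substitution, a linear numeration system and its growth, a discreteness lemma from \cite{Sie03}, and the Perron--Frobenius theorem. The second, used in \cite{KS12,MS14}, covers the whole space by tiles, and rests on the fact that $\Z[1/\beta]$ is a cocompact lattice in $\K_\beta\times\R$. None of these tools is needed below. From \cite{BS04} we retain the idea of packing, which we carry out with one explicit box, and the use of a long block of zeros to separate the pieces. The two ingredients are themselves classical. The partition underlies \cite{Thu89,DT89}, and the inequality is a separation estimate in the style of Liouville and Garsia \cite{Gar62}. The product formula is used to compute the scaling of Haar measure in \cite{ABBS08,MT14}.

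Sections~\ref{sec:num} and~\ref{sec:rep} contain the definitions and the two ingredients. The geometric assertions of Theorem~\ref{th:main} are proved in Section~\ref{sec:geo}, and the criterion in Section~\ref{sec:per}.

\section{$\beta$-numeration}\label{sec:num}

The set of digits is $\A=\{0,\dots,\lceil\beta\rceil-1\}$. The \emph{value} of a finite or infinite word $u_1u_2\cdots$ is $\sum u_i\beta^{-i}$. The \emph{$\beta$-expansion} of $x\in[0,1)$ is the word with digits $u_i=\lfloor\beta T^{i-1}(x)\rfloor$. It has value $x$, and it is purely periodic exactly when $x$ is a periodic point of $T$.

As in \cite{KS12}, we also use the left-continuous map $T_-(x)=\beta x-\lceil\beta x\rceil+1$ of $(0,1]$. It agrees with $T$, except that it takes the value $1$ where $T$ vanishes. Put $v_k=T_-^k(1)$ and $t_k=\beta v_{k-1}-v_k\in\A$, so that
\begin{equation}\label{eq:t}
v_k=\beta^k-t_1\beta^{k-1}-\dots-t_k\in(0,1].
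\end{equation}
The word $t=t_1t_2\cdots$ is the one usually denoted by $d^*_\beta(1)$. Let $V=\{v_k:k\geq0\}$. If the $T$-orbit of $1$ reaches $0$, then $V$ is a cycle of $T_-$ and $E_\beta=V\setminus\{1\}$. Otherwise $v_k=T^k(1)<1$ for all $k\geq1$, and $1$ is not periodic under $T_-$.

The set $V$ is finite; this is checked right after Lemma~\ref{lem:prod}, using only that lemma and \eqref{eq:t}. Since $v_k$ and $t_{k+1}t_{k+2}\cdots$ determine each other, the cardinality of $V$ is the preperiod of $t$ plus its period.

\subsubsection*{The two-sided $\beta$-shift}
The set $X_\beta$ consists of the two-sided sequences of digits whose right tails are all lexicographically at most $t$. We write its elements as $(w,u)=\cdots w_1w_0\,.\,u_1u_2\cdots$.

\subsubsection*{The graph of the shift}
Let $\M$ be the graph on $V$ with an edge
\[
v\xrightarrow{\ a\ }\min(1,\beta v-a)\qquad\text{for each integer $a$ with }0\leq a<\beta v .
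\]
Thus $v_{k-1}$ has an edge labelled $t_k$ to $v_k$, and an edge labelled $a$ to $1$ for each digit $a<t_k$. This is the usual automaton of the $\beta$-shift, with each state named by a length. Every vertex can be reached from $1$, and the word $0^n$ leads from $v$ to $\min(1,\beta^nv)$. In particular $\M$ is strongly connected and has a loop labelled $0$ at $1$.

For a path $\gamma$ labelled $a_1\cdots a_n$, let $e(\gamma)$ be its last vertex and put $p(\gamma)=a_1\beta^{n-1}+\dots+a_n$.

\begin{lemma}\label{lem:cut}
Let $v\in V$ and $n\geq0$. As $\gamma$ runs over the paths of length $n$ from $v$,
\begin{equation}\label{eq:cut}
[0,\beta^nv)=\bigsqcup_\gamma\,\bigl[\,p(\gamma),\,p(\gamma)+e(\gamma)\,\bigr).
\end{equation}
The expansion of any $x\in[0,v)$ labels a path from $v$ whose vertex at each time $k$ exceeds $T^k(x)$. The values of the labels of the infinite paths from $v$ form the interval $[0,v]$.
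\end{lemma}

\begin{proof}
For $n=1$, formula \eqref{eq:cut} cuts $[0,\beta v)$ at the integers. To pass from $n$ to $n+1$, multiply by $\beta$ and apply the case $n=1$ to each $e(\gamma)$. If $x\in[0,v)$, the piece containing $\beta x$ comes from the edge labelled $\lfloor\beta x\rfloor$, which therefore ends at a vertex larger than $T(x)$. Repeating this gives the second assertion. So the set of values contains $[0,v)$. It is compact, and it lies in $[0,v]$ because $p(\gamma)<\beta^nv$.
\end{proof}

The next fact is standard (it stems from \cite{Par60}); we include a proof.

\begin{lemma}\label{lem:paths}
The elements of $X_\beta$ are the labels of the two-sided paths of $\M$.
\end{lemma}

\begin{proof}
The label of a finite path has value less than $1$ by \eqref{eq:cut}. A word $t_1\cdots t_{k-1}a$ with $a>t_k$ has value at least $1$ by \eqref{eq:t}. So no such word occurs along a path, and this is the lexicographic condition. Conversely, a right tail of an element of $X_\beta$ splits into words $t_1\cdots t_{k-1}a$ with $a<t_k$, either forever or until what remains is $t$. These words label paths from $1$ to $1$, and $t$ labels a path from $1$. Hence every right tail labels a path. As $V$ is finite, a diagonal argument gives a two-sided path.
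\end{proof}

\section{Representation of $\beta$-shifts}\label{sec:rep}

\subsection{The representation space}
For a place $\pp$ of $\Q(\beta)$, let $\K_\pp$ be the completion and $|\cdot|_\pp$ the normalized absolute value. This is the modulus at a real place, the square of the modulus at a complex place, and $(N\pp)^{-\operatorname{ord}_\pp(\cdot)}$ at a prime ideal. We use two textbook facts \cite{Cas67}: multiplication by $b\in\K_\pp$ multiplies Haar measure by $|b|_\pp$, and every non-zero $z\in\Q(\beta)$ satisfies the \emph{product formula} $\prod_\pp|z|_\pp=1$.

Let $S$ be the set of places with $|\beta|_\pp<1$. Since $\beta$ is a Pisot number, $S$ consists of the Archimedean places other than the given embedding in $\R$, and of the prime ideals dividing $\beta$. These ideals lie over exactly the prime divisors of $|N(\beta)|=\prod(N\pp)^{\operatorname{ord}_\pp\beta}$, which is the last assertion of Theorem~\ref{th:main}.

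The field $\Q(\beta)$ acts on $\K_\beta=\prod_{\pp\in S}\K_\pp$ through $\delta$, and $\beta$ acts as a contraction. Hence the series
\[
\varphi(w)=\sum_{i\geq0}\delta(w_i\beta^i),\qquad w=(w_0,w_1,\dots)\in\A^{\N},
\]
converges uniformly, and $\varphi$ is continuous and bounded. Let $\mu$ be a Haar measure on $\K_\beta$. Put $|b|_S=\prod_{\pp\in S}|b_\pp|_\pp$ for $b\in\K_\beta$, and $\Lambda=\Z[\beta,\beta^{-1}]$.

\begin{lemma}\label{lem:prod}
Every non-zero $z\in\Lambda$ satisfies
\begin{equation}\label{eq:prod}
|z|\cdot|\delta(z)|_S\geq1,
\end{equation}
with equality for $z=\beta$. Consequently:
\begin{enumerate}
\item[(a)] $\mu(\beta F)=\mu(F)/\beta$ for every Borel set $F\subset\K_\beta$;
\item[(b)] if $q\geq1$ is an integer, $D\subset q^{-1}\Lambda$, and both $D$ and $\delta(D)$ are bounded, then $D$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The factors of the product formula that are missing from \eqref{eq:prod} come from prime ideals with $|\beta|_\pp=1$, and there $|z|_\pp\leq1$. This gives \eqref{eq:prod} and $|\delta(\beta)|_S=1/\beta$, hence (a). For (b), apply \eqref{eq:prod} to $q(z-z')$ with $z\neq z'$ in $D$: the distances $|z-z'|$ have a positive lower bound.
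\end{proof}

By \eqref{eq:t}, we have $V\subset\Lambda\cap(0,1]$, and $\delta(v_k)=\delta(\beta^k)-\varphi(t_k,\dots,t_1,0,0,\dots)$ is bounded. So (b) shows that $V$ is finite.

\subsection{Representation of the one-sided and two-sided shifts}

\begin{definition}[\cite{BS04}]\label{def:rauzy}
The one-sided and two-sided \emph{generalized Rauzy fractals} are
\[
\RF=\{\varphi(w):(w,u)\in X_\beta\},\qquad
\RT=\Bigl\{\Bigl(-\varphi(w),\sum_{i\geq1}u_i\beta^{-i}\Bigr):(w,u)\in X_\beta\Bigr\}.
\]
For $v\in V$, the \emph{piece} $\RF(v)$ is the set of points $\varphi(w)$ such that $\cdots w_1w_0$ labels a left-infinite path of $\M$ ending at $v$.
\end{definition}

\section{Geometric properties of the Rauzy fractal}\label{sec:geo}

The next statement contains \cite[Theorem~2]{BS04} and spells out the graph-directed self-affine structure, a notion that comes from \cite{MW88}. Let $B\subset\K_\beta$ be the box in which the Archimedean coordinates have modulus at most $1/2$ and the other coordinates have absolute value at most $1$. It is a compact neighbourhood of $0$, and $|b-b'|_S\leq1$ for all $b,b'\in B$.

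\begin{theorem}\label{th:geo}
Let $\beta$ be a Pisot number.
\begin{enumerate}
\item The pieces are compact, and
\begin{equation}\label{eq:sets}
\RF=\bigcup_{v\in V}\RF(v),\qquad
\RF(v')=\bigcup_{v\xrightarrow{a}v'}\bigl(\delta(a)+\beta\RF(v)\bigr)\quad(v'\in V).
\end{equation}
These unions are disjoint up to null sets. Every piece has non-zero measure, and $\mu(\RF)\geq\mu(B)$.
\item The set $\RT$ is compact and has non-zero measure. It is the union, disjoint up to null sets,
\begin{equation}\label{eq:cyl}
\RT=\bigcup_{v\in V}\bigl(-\RF(v)\bigr)\times[0,v].
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{th:geo}}

\subsubsection*{Self-affine decomposition}
The left-infinite paths ending at $v$ form a compact set, so $\RF(v)$ is compact. A two-sided path consists of any left-infinite path ending at some vertex, followed by any infinite path from that vertex. Lemmas~\ref{lem:cut} and~\ref{lem:paths} thus give \eqref{eq:cyl} and the first formula of \eqref{eq:sets}. Splitting off the last $n$ edges of a left-infinite path gives
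\begin{equation}\label{eq:n}
\RF(v')=\bigcup_{v\in V}\ \bigcup_{\gamma}\,\bigl(\delta(p(\gamma))+\beta^n\RF(v)\bigr),
\end{equation}
where $\gamma$ runs over the paths of length $n$ from $v$ to $v'$. The case $n=1$ is the second formula of \eqref{eq:sets}.

\subsubsection*{Non-zero measure}
Take $v=1$ in \eqref{eq:cut}. The intervals have length at most $1$, so they have at least $\beta^n$ left endpoints $p$, all in $\Lambda\cap[0,\beta^n)$. Each $\delta(p)$ lies in $\RF$, because a path from $1$ can be preceded by infinitely many loops labelled $0$. The boxes $\delta(p)+\beta^nB$ are pairwise disjoint. Indeed, if two of them met, then $z=\beta^{-n}(p-p')\in\Lambda$ would satisfy $0<|z|<1$ and $|\delta(z)|_S\leq1$, contrary to \eqref{eq:prod}. Each box has measure $\beta^{-n}\mu(B)$, so
\[
\mu(\RF+\beta^nB)\geq\mu(B).
\]
The compact sets $\RF+\beta^nB$ decrease to $\RF$. Hence $\mu(\RF)\geq\mu(B)>0$.

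\subsubsection*{Disjointness}
Comparing lengths in \eqref{eq:cut} gives $\sum_\gamma e(\gamma)=\beta^nv$, the sum being over the paths of length $n$ from $v$. Take measures in \eqref{eq:n}, multiply by $v'$ and add:
\[
\sum_{v'\in V}v'\mu(\RF(v'))\ \leq\ \sum_{v\in V}\sum_\gamma e(\gamma)\,\beta^{-n}\mu(\RF(v))\ =\ \sum_{v\in V}v\,\mu(\RF(v)).
\]
The two ends are equal and finite, and the weights $v'$ are positive. So every union \eqref{eq:n} is disjoint up to null sets.

For large $n$, the word $0^n$ leads from every vertex to $1$. The sets $\beta^n\RF(v)$, $v\in V$, are then different terms of \eqref{eq:n} for $v'=1$. Hence the pieces are disjoint up to null sets, and $\RF(1)\supset\beta^n\RF$ has non-zero measure. Every vertex can be reached from $1$, so by \eqref{eq:n} every piece has non-zero measure. Assertion (2) now follows from \eqref{eq:cyl}. \qed

\begin{remark}
By \eqref{eq:cut}, the intervals satisfy $[0,v]=\bigcup_{v\xrightarrow{a}v'}\beta^{-1}(a+[0,v'])$. Together with \eqref{eq:sets}, this shows that the sets $(-\RF(v))\times[0,v']$ solve a graph-directed system on $V\times V$, with the affine contractions $(b,x)\mapsto(\beta b-\delta(a),(x+a')/\beta)$ and with unions disjoint up to null sets. The set $\RT$ is the union of those with $v=v'$.
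\end{remark}

\subsection{Examples}

\subsubsection*{An integer base}
Here $V=\{1\}$, $E_\beta=\emptyset$ and $\RT=\prod_{p\mid\beta}\Z_p\times[0,1]$. Theorem~\ref{th:main} becomes the familiar condition that the denominator of $x$ be coprime to $\beta$.

\subsubsection*{A quadratic non-unit}
For $\beta=2+\sqrt2$, an example from \cite{BS04}, we have $\K_\beta=\R\times\Q_2(\sqrt2)$ and $V=\{1,v\}$ with $v=\sqrt2-1$. The cuts $\beta=1+1+1+v$ and $\beta v=1+v$ list the six edges of $\M$, and \eqref{eq:sets} reads
\begin{align*}
\RF(1)&=\bigl(\delta(\{0,1,2\})+\beta\RF(1)\bigr)\cup\beta\RF(v),\\
\RF(v)&=\bigl(\delta(3)+\beta\RF(1)\bigr)\cup\bigl(\delta(1)+\beta\RF(v)\bigr).
\end{align*}

\section{Characterization of purely periodic points}\label{sec:per}

The following statement completes the proof of Theorem~\ref{th:main}. From Section~\ref{sec:geo} it uses only \eqref{eq:cyl}.

\begin{theorem}\label{th:per}
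Let $\beta$ be a Pisot number and $x\in\Q(\beta)\cap[0,1)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the $\beta$-expansion of $x$ is purely periodic;
\item[(ii)] $(\delta(x),x)\in\bigcup_{v\in V}(-\RF(v))\times[0,v)$;
\item[(iii)] $(\delta(x),x)\in\RT$ and $x\notin E_\beta$.
\end{enumerate}
Moreover, $(\delta(x),x)\in\RT$ for every $x\in E_\beta$.
\end{theorem}

All the implications come from the next lemma, which involves no admissibility condition.

\begin{lemma}\label{lem:back}
Let $x\in\Q(\beta)$ and $w\in\A^\N$. Put $x_0=x$ and $x_{n+1}=(x_n+w_n)/\beta$. Then $\delta(x)=-\varphi(w)$ if and only if the sequence $(x_n)$ takes finitely many values.
\end{lemma}

\begin{proof}
Since $\beta^nx_n=x+\sum_{i<n}w_i\beta^i$, we have for every $n$
\[
\delta(x)+\varphi(w)=\beta^n\bigl[\delta(x_n)+\varphi(w_n,w_{n+1},\dots)\bigr].
\]
If $(x_n)$ takes finitely many values, the bracket is bounded, so the right side tends to $0$ and the left side vanishes. If the left side vanishes, so does the bracket, and $(\delta(x_n))$ is bounded. The sequence $(x_n)$ is bounded in $\R$ because $\beta>1$, and it lies in $q^{-1}\Lambda$ for any integer $q\geq1$ with $qx\in\Lambda$. Lemma~\ref{lem:prod}(b) applies.
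\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:per}]
Assume (i), say $T^L(x)=x$. By Lemma~\ref{lem:cut}, the expansion of $x$ labels a path from $1$ whose vertices at times $0,L,2L,\dots$ all exceed $x$. Two of them coincide, which gives a closed path at a vertex $v>x$. Repeat it to the left to obtain $w$ with $\varphi(w)\in\RF(v)$. Then $(x_n)$ runs backwards through the cycle of $x$, so $\delta(x)=-\varphi(w)$ by Lemma~\ref{lem:back}. This proves (ii). It also proves (iii), because the points of $E_\beta$ are non-zero and are eventually mapped to $0$ by $T$.

If $x\in E_\beta$, the cycle $V$ of $T_-$ is a closed path at the vertex $x$. Repeating it to the left keeps $(x_n)$ in $V$, so $\delta(x)\in-\RF(x)$ in the same way. By \eqref{eq:cyl}, this proves the last assertion.

Now assume (ii) or (iii). Then $\delta(x)=-\varphi(w)$, where $\cdots w_1w_0$ labels a path ending at a vertex $v\geq x$, with $v>x$ in case (ii). If $\gamma$ consists of the last $n$ edges of this path, \eqref{eq:cut} gives
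\[
0\leq\beta^nx_n=p(\gamma)+x\leq p(\gamma)+v\leq\beta^n .
\]
Thus $x_n\in[0,1]$, and $x_n<1$ in case (ii). By Lemma~\ref{lem:back}, some value $y$ occurs infinitely often in $(x_n)$.
\begin{itemize}
\item Suppose that $x_n<1$ for all $n$. Then $T(x_{n+1})=x_n$ for all $n$. So $y$ is periodic under $T$, and its cycle contains every $x_n$. In particular (i) holds.
\item Suppose that $x_k=1$ for some $k$, so that we are in case (iii). No $x_n$ is zero. This is clear for $n\geq k$; for $n<k$, the equality $x_n=0$ would give the value $1$ to the label $w_{k-1}\cdots w_n$ of a finite path, contrary to \eqref{eq:cut}. Hence $T_-(x_{n+1})=x_n$ for all $n$, and as before all the $x_n$ lie on one cycle of $T_-$. This cycle contains $1$ and $x$, so $x\in E_\beta$, which (iii) excludes.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:gold}
Let $\beta$ be the golden ratio and $\beta'$ its conjugate. The sequence $\cdots0101\,.\,0101\cdots$ belongs to $X_\beta$, and its image in $\RT$ is
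\[
\Bigl(\frac1{\beta'^2-1},\frac1{\beta^2-1}\Bigr)=\bigl(\delta(1/\beta),1/\beta\bigr).
\]
Yet the expansion of $1/\beta$ is $1000\cdots$. No other compact set would remove this exception, since the point above is the limit of the points $(\delta(x),x)$ where $x$ has the purely periodic expansion $((01)^k0(01)^k)^\infty$ and $k\to\infty$.
\end{remark}

\section{Conclusion}

The theorem of Berth\'e and Siegel requires the points of $\Lambda$ to be well separated in $\K_\beta\times\R$, as expressed by \eqref{eq:prod}. It does not require them to be relatively dense, because the partition \eqref{eq:cut} already supplies enough of them. The covering methods of \cite{KS12,MS14} remain the tool for finer properties that are not part of the theorem, such as the existence of interior points and of multiple tilings.

\end{document}
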